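\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{uw}{Remark}[section]
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\ord}{ord}

\title{Prime decomposition of weakly mixing systems\\ with the joining primeness property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how weakly mixing automorphisms of the class JP($n$) are built from those of the class JP($1$). If such an automorphism is in JP($n$) and not in JP($n-1$), then one of its powers has a weakly mixing extension by a group of permutations of $n$ symbols which contains $n$ independent JP($1$) factors, permuted by this group. These factors are unique up to non-disjointness, and they decide which weakly mixing systems are disjoint from the given one. We also show that the least admissible $n$ is additive under Cartesian products, and that each of these automorphisms is in exactly one way a Cartesian product of indecomposable factors. Finally, an arbitrary weakly mixing system is disjoint from all weakly mixing JP($n$) systems, $n\geq1$, if and only if it has no non-trivial factor of this kind. No spectral assumptions are made.
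\end{abstract}

\tableofcontents

\section{Introduction}
Furstenberg~\cite{Fu67} proposed disjointness as a dynamical counterpart of being relatively prime, with the Cartesian product playing the role of multiplication. In general the analogy is imperfect. Rudolph~\cite{Ru} found non-disjoint systems without a common factor, and it is still unknown whether disjointness of weakly mixing systems is preserved by products (see~\cite{Ko}). This paper concerns a class in which there is nevertheless a decomposition into primes. An ergodic automorphism has the \emph{joining primeness property of order $n$}, or JP($n$), if each of its ergodic joinings with a Cartesian product of weakly mixing systems involves at most $n$ of the coordinates (see Section~\ref{se:def}). The notion is due to Lema\'nczyk, Parreau and Roy~\cite{LPR}. The class JP($1$) contains the simple systems, the distally simple systems and a typical automorphism~\cite{LPR}. The class JP($n$) contains every ergodic automorphism whose maximal spectral type is singular to all convolutions of $n+1$ continuous measures~\cite{KP}.

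Ku\l{}aga-Przymus and Parreau~\cite{KP} proved that these classes are pairwise different. Their examples in JP($n$)$\setminus$JP($n-1$) are $n$-fold Cartesian powers of automorphisms with special spectral properties. They asked whether examples can be found by other methods, and whether the known constructions exhaust JP($n$) \cite[Remarks 5.1 and 5.2]{KP}. Our main result, Theorem~\ref{tw:main}, says that a Cartesian product lies behind \emph{every} weakly mixing example. If $T$ is weakly mixing and belongs to JP($n$)$\setminus$JP($n-1$), then a finite group extension of a power of $T$ has a factor $P_1\times\dots\times P_n$, where the $P_i$ are non-trivial weakly mixing JP($1$) systems. Above this product there is only an extension which, like a distal one, creates no new dependence on weakly mixing systems. We call such extensions neutral. The converse holds too, and neither the power nor the finite extension can be omitted. We do not classify the JP($1$) systems or the neutral extensions themselves.

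Call the least $n$ for which JP($n$) holds the \emph{order} of the system. For weakly mixing systems of finite order we obtain the following arithmetic. The order of an ergodic joining is at most the sum of the orders, with equality only for the product measure (Theorem~\ref{tw:add}). Non-disjointness is an equivalence relation among systems of order one, the $P_i$ above are unique up to this relation, and two systems are disjoint exactly when they share no such prime (Theorem~\ref{tw:primes}). The decomposition into a Cartesian product of indecomposable factors is unique, even as a family of $\sigma$-algebras (Theorem~\ref{tw:ufd}).

Much less was known in this direction. Joinings and factors of products of simple systems were described by del Junco and Rudolph~\cite{JR}, following Veech~\cite{Ve}. In~\cite[Proposition 9]{LPR} it is shown that the product of a JP($1$) system with a distally simple one is JP($2$). In~\cite{KP} the $n$-th Cartesian power is shown to be JP($n$) when the associated Gaussian system has simple spectrum. Ku\l{}aga~\cite{Ku} studied isomorphisms between products of JP($1$) flows, and Austin and Lema\'nczyk~\cite{AL} studied lifting of joining primeness to Rokhlin extensions. In all these works the product or the extension is given in advance, whereas here it has to be found.

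The classes JP($n$) were introduced to prove disjointness from infinitely divisible systems~\cite{LPR,KP}. In Section~\ref{se:disj} we describe all weakly mixing systems which are disjoint from every weakly mixing system of finite order: they are those with no non-trivial factor of finite order. This has the same form as the classical descriptions of weak mixing and of the K property by absence of distal and of zero entropy factors.

Some of the ideas come from elsewhere. Weight and domination are borrowed from Shelah's stability theory~\cite{Sh}. Lemma~\ref{lm:R} adapts the argument behind Hyttinen's theorem~\cite{Hy} that types of finite weight are equivalent to products of types of weight one. Property (M) below is an analogue of Goode's total triviality~\cite{Go}, and the repeated gluing used to establish it is in the spirit of King~\cite{Ki}. No model theory is used in the proofs.

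\section{Definitions}\label{se:def}

\subsection{Factors and joinings}
A \emph{system} is an automorphism of a standard probability Borel space. We denote a system by a single letter and write $T$ for the automorphism in each of them. The system $X^{[m]}$ is $X$ with $T$ replaced by $T^m$. Factors are invariant $\sigma$-algebras modulo null sets. We regard a joining as a system which contains the joined systems as factors.

For factors $A,B$ of one system we write $A\ind B$ if they are independent. Otherwise we say that $A$ \emph{depends on} $B$. Two ergodic systems are disjoint if and only if they are independent in each of their ergodic joinings. For a family of factors $(S_i)$ we put $S_I=\bigvee_{i\in I}S_i$.

\begin{uw}\label{uw:comp}
If a factor of a system is ergodic, then almost every ergodic component of the system induces the original measure on this factor. The product of a weakly mixing system with an ergodic one is ergodic. Hence independence of a weakly mixing factor from an ergodic factor persists in almost every ergodic component.
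\end{uw}

\begin{lm}[gluing]\label{lm:glue}
Let $\Omega$ and $\Omega'$ be ergodic extensions of $R$, and let $S$ be a weakly mixing (possibly trivial) factor of $\Omega$ with $S\ind R$. There is an ergodic joining of $\Omega$ and $\Omega'$ which identifies the two copies of $R$ and in which $S\ind\Omega'$.
\end{lm}
\begin{proof}
In the relative product $\Omega\times_R\Omega'$ we have $S\ind\Omega'$. By Remark~\ref{uw:comp}, almost every ergodic component will do.
\end{proof}

For factors $A,B$ of $\Omega$, let $[A|B]$ be the factor of $B$ generated by the functions $E(f|B)$, $f\in L^\infty(A)$. It is trivial if and only if $A\ind B$. The next observation is from~\cite{LPT,GTW}. Here and below, upper indices label copies.

\begin{lm}\label{lm:base}
In the relative product over $B$ of copies $\Omega^1,\Omega^2,\dots$ of $\Omega$, and in almost every ergodic component of it, $[A|B]\subset\bigvee_a A^a$.
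\end{lm}
\begin{proof}
By the law of large numbers, $\frac1N\sum_{a\leq N}f^a\to E(f|B)$ almost surely.
\end{proof}

\begin{uw}\label{uw:compl}
Suppose that $C\subset C^*$ and $C^*\ind D$. Then $C^*\cap(C\vee D)=C$. Indeed, $E(cd\,|C^*)=c\int d$ for $c\in L^\infty(C)$ and $d\in L^\infty(D)$, so $E(\,\cdot\,|C^*)$ maps $L^2(C\vee D)$ into $L^2(C)$.
\end{uw}

\subsection{Distal and neutral extensions}
We need the following part of the Furstenberg--Zimmer theory.

\begin{pr}[\cite{Fu77,Zi}, see also \cite{Gl}]\label{pr:FZ}
Let $R$ be a factor of an ergodic system $\Omega$.
\begin{enumerate}
\item[(i)] There is a factor $D\supset R$ such that $D\to R$ is distal and $\Omega\to D$ is relatively weakly mixing. The latter implies that $\Omega\times_D\Omega'$ is ergodic for every ergodic extension $\Omega'$ of $D$.
\item[(ii)] A distal extension of $R$ and a relatively weakly mixing extension of $R$, both contained in $\Omega$, are conditionally independent over $R$.
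\item[(iii)] If $X,A\supset R$ are factors of $\Omega$ and $X\to R$ is distal, then so is $A\vee X\to A$. Ergodic finite-to-one extensions are distal.
\end{enumerate}
\end{pr}

\begin{df}
An ergodic extension $X\to R$ is \emph{neutral} if in every ergodic extension of $X$, for every factor $A\supset R$ and every weakly mixing factor $S$,
$$
S\ind A\quad\Longrightarrow\quad S\ind A\vee X.
$$
\end{df}

\begin{uw}
Distal extensions, and in particular ergodic finite extensions, are neutral. This follows from Proposition~\ref{pr:FZ}(ii) and (iii), since $A\times S\to A$ is relatively weakly mixing.
\end{uw}

\subsection{Joining primeness, order and weight}
\begin{df}[\cite{LPR}]
An ergodic system $X$ has the JP($n$) property if, whenever $S_1,\dots,S_k$ are independent weakly mixing factors of an ergodic extension of $X$, there is a set $I\subset\{1,\dots,k\}$ with $\#I\leq n$ and
$$
S_{I^c}\ind X\vee S_I.
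$$
The \emph{order} $\ord X$ is the least such $n\geq0$, or $\infty$ if there is none.
\end{df}

\begin{df}
A \emph{test family} for $X$ is a finite family of independent weakly mixing factors of an ergodic extension of $X$, each of which depends on $X$. The \emph{weight} $w(X)$ is the supremum of the cardinalities of test families.
\end{df}

Clearly $w(X)\leq\ord X$. If $X$ is weakly mixing and non-trivial, then $w(X)\geq1$. By Lemma~\ref{lm:glue}, neither weight nor order increases on passing to a factor.

\begin{lm}\label{lm:ord}
\begin{enumerate}
\item[(i)] If $X\to R$ is neutral, then $\ord X=\ord R$.
\item[(ii)] If $X$ is weakly mixing, then $\ord X^{[m]}=\ord X$ for every $m\geq1$.
\end{enumerate}
\end{lm}
\begin{proof}
For (i), apply the definition of neutrality to $A=R\vee S_I$ and $S=S_{I^c}$.

(ii) Let $\lambda$ be an ergodic joining of $X$ with a product $\prod S_i$ of weakly mixing systems. Then $\lambda=\frac1m\sum_{j<m}T^j_*\lambda_0$, where $\lambda_0$ is an ergodic joining of the $m$-th powers. If $S_{I^c}\ind X\vee S_I$ under $\lambda_0$, the same holds under $\lambda$. Thus $\ord X\leq\ord X^{[m]}$.

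Conversely, let $\lambda_0$ be an ergodic joining of $X^{[m]}$ with a product $\prod S_i$ of weakly mixing systems. Let $\hat S_i$ be the $m$-th Cartesian power of the space of $S_i$, with the automorphism $(y_1,\dots,y_m)\mapsto(y_2,\dots,y_m,Ty_1)$. Then $\hat S_i^{[m]}=S_i^{\times m}$, so $\hat S_i$ is weakly mixing. Adding independent coordinates $y_2,\dots,y_m$ for each $i$, we extend $\lambda_0$ to an ergodic joining $\hat\lambda_0$ of $X^{[m]}$ with $\prod\hat S_i^{[m]}$. The average $\hat\lambda$ of its $m$ translates is an ergodic joining of $X$ with $\prod\hat S_i$. Suppose that $\hat S_{I^c}\ind X\vee\hat S_I$ under $\hat\lambda$. By weak mixing, the $T^m$-ergodic components of $\hat\lambda$ are the products of those of $X\vee\hat S_I$ with the measure of $\hat S_{I^c}$. One of them is $\hat\lambda_0$. Hence $S_{I^c}\ind X\vee S_I$ under $\lambda_0$.
\end{proof}

\section{General results}

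\subsection{JP($n$) property vs multiplier property}
\begin{df}
An ergodic system $X$ has the \emph{multiplier property} (M) if in every ergodic extension of $X$, for every factor $A$ and every weakly mixing factor $S$,
$$
S\ind X\ \text{ and }\ S\ind A\quad\Longrightarrow\quad S\ind X\vee A.
$$
\end{df}
The factor $A$ is not assumed to be weakly mixing. This matters because ergodic joinings of weakly mixing systems may have eigenvalues.

\begin{pr}\label{pr:M}
Every weakly mixing system of finite order has property \textup{(M)}.
\end{pr}
\begin{proof}
Let $n=\ord X$, and let $S\ind X$ and $S\ind A$ as in the definition. Fix a real $h\in L^\infty(S)$ with zero mean and define
$$
K\colon L^2(X)\to L^2(A),\qquad Kf=E(fh|A).
$$
Its adjoint is $K^*\varphi=E(\varphi h|X)$. We have to show that $K=0$ for every such $h$.

Fix $r$ with $2r>n$. Glue $2r$ copies of $X\vee S\vee A$ into a chain by relative products, taken alternately over $A$ and over $X$:
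$$
X^0,\ S^1,\ A^1,\ S^2,\ X^1,\ S^3,\ A^2,\ \dots,\ S^{2r},\ X^r.
$$
The factors $S^1,\dots,S^{2r},X^r$ are independent. Indeed, $S^1\ind A^1$, so by the Markov property $S^1$ is independent of everything to its right. In the same way $S^2\ind X^1$ makes $S^2$ independent of everything to its right, and so on.

We have obtained a joining of $X^0$ with a product of $2r+1$ weakly mixing systems, and almost all its ergodic components are again such joinings. In each of them, by JP($n$), some $S^j$ is independent of all the remaining coordinates. Hence for real $f\in L^\infty(X)$
$$
0=\int f(x^0)\,h(s^1)\cdots h(s^{2r})\,f(x^r)=\langle (K^*K)^rf,f\rangle,
$$
where the second equality is the Markov property. Since $K^*K$ is a positive operator, $K=0$.
\end{proof}

\begin{lm}\label{lm:M}
All factors below lie in one ergodic system.
\begin{enumerate}
\item[(i)] Property \textup{(M)} passes to factors and to neutral extensions.
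\item[(ii)] Let $X_1,X_2,\dots$ have \textup{(M)}. A weakly mixing factor independent of each $X_j$ is independent of $\bigvee_jX_j$. Moreover, $\bigvee_jX_j$ has \textup{(M)}.
\item[(iii)] Let $X$ have \textup{(M)}, let $S_1,\dots,S_k$ be independent and weakly mixing, and let $I$ be the set of those $i$ for which $S_i$ depends on $X$. Then $S_{I^c}\ind X\vee S_I$. In particular, $\ord X=w(X)$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) Let $R$ be a factor of a system $X$ with (M). Suppose that $S\ind R$ and $S\ind A$ in an ergodic extension $\Omega$ of $R$. Glue $\Omega$ and $X$ over $R$ so that $S\ind X$. Then $S\ind X\vee A$, whence $S\ind R\vee A$. The claim on neutral extensions is immediate from the definitions.

(ii) If $S$ is independent of $A$ and of each $X_j$, then $S\ind A\vee X_1\vee\dots\vee X_j$ for all $j$, by induction. Both assertions follow.

(iii) By (M), each $S_j$ with $j\notin I$ is independent of $X\vee\bigvee_{i\neq j}S_i$. Split off these factors one at a time.
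\end{proof}

\subsection{A counting lemma}
\begin{df}
Let $X,R$ be factors of an ergodic system $\Omega$. We say that $X$ \emph{dominates} $R$ if, in every ergodic extension of $\Omega$, each weakly mixing factor which depends on $R$ also depends on $X$.
\end{df}

\begin{uw}\label{uw:dom}
Domination persists when $\Omega$ is replaced by an ergodic extension. It holds in the following three cases.
\begin{enumerate}
\item[(a)] $R$ is contained in a factor of $\Omega$ which is a neutral extension of $X$.
\item[(b)] $X$ is weakly mixing, $w(R)\leq1$ and $R$ depends on $X$. Indeed, if a weakly mixing $S$ depended on $R$ but not on $X$, then $X,S$ would be a test family for $R$.
\item[(c)] $R$ is generated by finitely many dominated factors with (M). This follows from Lemma~\ref{lm:M}(ii).
\end{enumerate}
\end{uw}

\begin{lm}\label{lm:count}
Suppose that $X$ dominates $R$ in $\Omega$, and that $S_1,\dots,S_k\subset\Omega$ is a test family for $X$ with $S_1\vee\dots\vee S_k\ind R$. Then $w(R)+k\leq w(X)$.
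\end{lm}
\begin{proof}
Let $B_1,\dots,B_l\subset\Omega'$ be a test family for $R$. Glue $\Omega$ and $\Omega'$ over $R$ so that $S_1\vee\dots\vee S_k\ind\Omega'$. By domination each $B_j$ depends on $X$. So $S_1,\dots,S_k,B_1,\dots,B_l$ is a test family for $X$.
\end{proof}

\section{JP($k$)$\times$JP($l$)$\subset$JP($k+l$)}

\begin{tw}\label{tw:add}
Let $X$ and $Y$ be weakly mixing systems of finite order. For every ergodic joining $X\vee Y$,
$$
\ord(X\vee Y)\leq\ord X+\ord Y,
$$
and equality holds if and only if the joining is the product measure.
\end{tw}
\begin{proof}
Put $k=\ord X$ and $l=\ord Y$. By Proposition~\ref{pr:M} and Lemma~\ref{lm:M}, the systems $X$, $Y$ and $X\vee Y$ have (M), so their orders equal their weights. Each member of a test family for $X\vee Y$ depends on $X$ or on $Y$. This gives the inequality.

Suppose that there is such a family with $k+l$ members. Then exactly $k$ of them depend on $X$, and none of these depends on $Y$. By Lemma~\ref{lm:M}(iii), these $k$ factors together with $Y$ are independent. Since $Y$ is weakly mixing and $w(X)=k$, we get $Y\ind X$.

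Conversely, let $\Omega$ and $\Omega'$ carry test families for $X$ and $Y$, with $k$ and $l$ members. By Remark~\ref{uw:comp}, almost every ergodic component of $\Omega\times\Omega'$ is an extension of $X\times Y$ in which the union of the two families is a test family.
\end{proof}

In particular, the product of \emph{any} $n$ non-trivial weakly mixing JP($1$) systems lies in JP($n$)$\setminus$JP($n-1$). The next lemma describes the systems which contain as many independent factors as their order allows.

\begin{lm}\label{lm:full}
Let $Z$ be weakly mixing of finite order $n$, and let $P_1,\dots,P_n$ be independent non-trivial factors of $Z$.
\begin{enumerate}
\item[(i)] Each $P_i$ has order one.
\item[(ii)] In an ergodic extension of $Z$, a weakly mixing factor which depends on $Z$ depends on some $P_i$. The extension $Z\to P_1\times\dots\times P_n$ is neutral.
\item[(iii)] If $U,V$ are factors of $Z$, and each $P_i$ is independent of $U$ or independent of $V$, then $U\ind V$.
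\end{enumerate}
\end{lm}
\begin{proof}
Part (i) follows from Theorem~\ref{tw:add}.

(ii) If a weakly mixing $S$ is independent of each $P_i$, then $S,P_1,\dots,P_n$ are independent by Lemma~\ref{lm:M}(ii). As $w(Z)=n$, we get $S\ind Z$. Neutrality now follows from property (M) of $Z$.

(iii) Let $J=\{i\colon P_i\ind U\}$ and $R=U\vee P_{J^c}$. By Lemma~\ref{lm:M}(iii), $P_J\ind R$ and $P_{J^c}\ind V$. Lemma~\ref{lm:count} gives $w(R)\leq\#J^c$. The factors $V$ and $P_i$, $i\in J^c$, are independent and weakly mixing, and all these $P_i$ depend on $R$. Hence $V\ind R$.
\end{proof}

\section{Structure of systems in JP($n$)$\setminus$JP($n-1$)}
Until Theorem~\ref{tw:main}, $X$ is a weakly mixing system of order $n$, where $1\leq n<\infty$. It has (M), and $w(X)=n$. Fix a test family $S_1,\dots,S_n$ in an ergodic extension $\Omega$ of $X$, and put
$$
\check S_i=\bigvee_{j\neq i}S_j.
$$
We first find $n$ factors of $\Omega$ of weight one. Then we show that, seen from $X$, they are ambiguous only up to a permutation. This permutation defines a finite extension of $X$, and inside it we find the required factors.

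\begin{lm}\label{lm:R}
There are factors $R_1,\dots,R_n$ of $\Omega$ such that each $R_i$ has \textup{(M)}, has weight one, depends on $X$ and on $S_i$, and is independent of $\check S_i$. They are dominated by $X$.
\end{lm}
\begin{proof}
Fix $i$. Let $D$ be a distal extension of $S_i$ over which $\Omega$ is relatively weakly mixing, and put $R_i=[X|D]$. By neutrality $\check S_i\ind D$, so $\check S_i\ind R_i$. Take a bounded real $f$ on $X$ such that $E(f|S_i)$ is not constant. The function $g=E(f|D)$ is $R_i$-measurable, $E(g|S_i)=E(f|S_i)$, and the covariance of $f$ and $g$ equals the variance of $g$, which is positive. So $R_i$ depends on $S_i$ and on $X$. By Lemma~\ref{lm:base}, $R_i$ is a factor of an ergodic self-joining of $X$. Hence it has (M), by Lemma~\ref{lm:M}.

Suppose that $B,B'$ is a test family for $R_i$. By gluing over $R_i$, we may assume that it lies in an ergodic extension $\Omega'$ of $D$. Form the relative product over $D$ of $\Omega'$ and of copies $\Omega^1,\Omega^2,\dots$ of $\Omega$. It is ergodic, by repeated use of Proposition~\ref{pr:FZ}(i). Since $R_i\subset\bigvee_aX^a$, Lemma~\ref{lm:M}(ii) shows that $B$ depends on some $X^a$, and then by symmetry on $X^1$. The same is true of $B'$. Moreover $\check S_i^1\ind\Omega'$, because $\check S_i\ind D$. Thus $B$, $B'$ and $S_j^1$, $j\neq i$, form a test family for $X^1$ with $n+1$ members. This is impossible, so $w(R_i)=1$.

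Domination follows from Remark~\ref{uw:dom}(b).
\end{proof}

\begin{lm}\label{lm:perm}
Consider an ergodic joining of copies $\Omega^a$ of $\Omega$ in which all copies of $X$ are identified. For any $a,b$ there is a unique permutation $\pi_{ab}\in S(n)$ such that
$$
R_i^b\text{ depends on }S_j^a\quad\Longleftrightarrow\quad j=\pi_{ab}(i).
$$
Moreover, $\pi_{ac}=\pi_{ab}\circ\pi_{bc}$.
\end{lm}
\begin{proof}
Each $R_i^b$ depends on at most one $S_j^a$, since it has weight one. So it suffices to show that each $S_j^a$ depends on some $R_i^b$. Otherwise $S_j^a$ is independent of $R=\bigvee_iR_i^b$, which is dominated by $X$, and Lemma~\ref{lm:count} gives $w(R)\leq n-1$. But $S_1^b,\dots,S_n^b$ is a test family for $R$.

Now fix $i$, let $j=\pi_{bc}(i)$ and put $R'=R_i^c\vee R_j^b$. This factor is dominated by $X$. By Lemma~\ref{lm:M}(iii) and (ii) it is independent of $\check S_j^b$. Lemma~\ref{lm:count} gives $w(R')\leq1$, so $R'$ depends on at most one $S_l^a$. Therefore $\pi_{ac}(i)=\pi_{ab}(j)$.
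\end{proof}

For $(\omega,\omega')\in\Omega\times_X\Omega$, let $\pi(\omega,\omega')$ be the permutation $\pi_{12}$ of the ergodic component of this point. Dependence of two factors is a Borel condition on the measure, so $\pi$ is measurable. It is also invariant. We write $x$ for the image of $\omega$ in $X$.

\begin{lm}\label{lm:ext}
There are a subgroup $H\subset S(n)$ and measurable maps $u\colon\Omega\to H$ and $\varphi\colon X\to H$ such that $u$ is uniformly distributed and independent of $X$, and almost everywhere
\begin{equation}\label{eq:u}
\pi(\omega,\omega')=u(\omega)^{-1}u(\omega'),\qquad u(T\omega)=\varphi(x)u(\omega).
\end{equation}
\end{lm}
\begin{proof}
In the threefold relative product over $X$, the ergodic component of almost every triple projects onto the ergodic components of its pairs. By Lemma~\ref{lm:perm},
\begin{equation}\label{eq:coc}
\pi(\omega_0,\omega')=\pi(\omega_0,\omega)\,\pi(\omega,\omega')\quad\text{a.e.}
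\end{equation}
Choose a Borel map $\sigma\colon X\times[0,1]\to\Omega$ such that $\sigma(x,\cdot)$ carries Lebesgue measure to the conditional measure over $x$. By Fubini's theorem, for some $t$ formula~\eqref{eq:coc} holds with $\omega_0=\sigma(x,t)$ for almost all $(\omega,\omega')$. Then $u(\omega)=\pi(\sigma(x,t),\omega)$ satisfies the first equality in~\eqref{eq:u}. Invariance of $\pi$ gives $u(T\omega)u(\omega)^{-1}=u(T\omega')u(\omega')^{-1}$, so this expression is a function of $x$.

Let $E_x\subset S(n)$ be the support of the conditional law of $u$ given $x$. Both the conditional mass of the value $u(\omega)$ and the set $u(\omega)^{-1}E_x$ are invariant functions of $\omega$. By ergodicity they are constant. So the conditional law is uniform on $E_x$, and there is a set $H$ with $e^{-1}E_x=H$ for all $e\in E_x$. For $g\in H$ we have $eg\in E_x$, whence $g^{-1}H=(eg)^{-1}E_x=H$. Thus $H$ is a subgroup. Choose $e(x)\in E_x$ measurably and replace $u(\omega)$ by $e(x)^{-1}u(\omega)$.
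\end{proof}

The map $\omega\mapsto(x,u(\omega))$ defines a factor $\widetilde X$ of $\Omega$, which is an ergodic $H$-extension of $X$. The translations $\tau_g(x,u)=(x,ug)$, $g\in H$, commute with $T$. All factors of $\widetilde X$ have (M) and are dominated by $X$. By Lemma~\ref{lm:M}(ii) and separability, there is a largest factor of $\widetilde X$ independent of $\check S_i$. Denote it by $Q_i$.

\begin{lm}\label{lm:Q}
Each $Q_i$ depends on $X$, and $\tau_g^{-1}Q_i=Q_{g(i)}$ for $g\in H$.
\end{lm}
\begin{proof}
Take a typical ergodic component of the relative product over $\widetilde X$ of copies $\Omega^1,\Omega^2,\dots$ of $\Omega$. The measure of $\Omega\times_{\widetilde X}\Omega$ is that of $\Omega\times_X\Omega$ conditioned on the invariant set $\{u(\omega)=u(\omega')\}$. So $\pi_{1b}$ is the identity for all $b$, by~\eqref{eq:u}. Lemma~\ref{lm:M} gives $\check S_i^1\ind\bigvee_bR_i^b$. By Lemma~\ref{lm:base}, $\check S_i\ind[R_i|\widetilde X]$, that is, $[R_i|\widetilde X]\subset Q_i$. Since $R_i$ depends on $X$ and $X\subset\widetilde X$, the factor $[R_i|\widetilde X]$ depends on $X$.

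For the second assertion, note that $Q_i\vee R_i$ has (M), is dominated by $X$ and is independent of $\check S_i$. By Lemma~\ref{lm:count} its weight is at most one. Given $g\in H$, take a typical ergodic component of $\Omega\times_X\Omega$ inside the invariant set $\{u(\omega')=u(\omega)g\}$, which has positive measure. There $\pi_{12}=g$, so $Q_i^2\vee R_i^2$ depends on $S^1_{g(i)}$. It is therefore independent of every other $S^1_l$, and hence of $\check S^1_{g(i)}$. In this component $Q_i^2$ is the factor $\tau_g^{-1}Q_i$ of $\widetilde X^1$. Thus $\tau_g^{-1}Q_i\subset Q_{g(i)}$. The same argument for $g^{-1}$ gives equality.
\end{proof}

\begin{tw}\label{tw:main}
Let $X$ be a weakly mixing system and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item[(1)] $X$ has order $n$, i.e.\ it belongs to \textup{JP($n$)} and not to \textup{JP($n-1$)}.
\item[(2)] There are $m\geq1$, a subgroup $G\subset S(n)$ and a weakly mixing $G$-extension $Z$ of $X^{[m]}$ with independent non-trivial \textup{JP($1$)} factors $P_1,\dots,P_n$, such that $G$ permutes these factors according to its action on the indices and the extension
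$$
Z\to P_1\times\dots\times P_n
$$
is neutral.
\end{enumerate}
In \textup{(2)} one can arrange that $m$ divides $n!$ and that the factor $(P_1\times\dots\times P_n)/G$ of $X^{[m]}$ is $T$-invariant.
\end{tw}
\begin{proof}
If (2) holds, then Lemma~\ref{lm:ord} and Theorem~\ref{tw:add} give
$$
\ord X=\ord Z=\ord(P_1\times\dots\times P_n)=n.
$$

Assume (1) and keep the notation above. The Kronecker factor $\mathcal K$ of $\widetilde X$ is independent of $X$, so the measure of each of its sets is a multiple of $1/\#H$. Thus $\mathcal K$ is a cyclic permutation of $m$ atoms, where $m$ divides $\#H$. The group $H$ permutes the atoms. It does so transitively, because an $H$-invariant union of atoms belongs to both $X$ and $\mathcal K$.

Let $Z$ be one atom, with the normalized measure and the automorphism $T^m$, and let $G\subset H$ be its stabilizer. The fibres of $Z$ over $X$ are $G$-invariant and have $\#H/m=\#G$ points. So $Z$ is a $G$-extension of $X^{[m]}$. Every eigenfunction of $T^m$ on $\widetilde X$ spans a finite-dimensional $T$-invariant space, and is therefore $\mathcal K$-measurable. Hence $Z$ is weakly mixing. By Lemma~\ref{lm:ord}, $\ord Z=n$.

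Let $\Omega_0$ be the preimage of $Z$ in $\Omega$, with the ergodic automorphism $T^m$. Since $S_1\vee\dots\vee S_n\ind\mathcal K$, the factors $S_j$ keep their joint law on $\Omega_0$. Each of them still depends on $X$ there: otherwise, applying powers of $T$, we would get $S_j\ind X$ in $\Omega$. So they form a test family for $Z$.

We have $\mathcal K\subset Q_i$, because $\mathcal K\ind\check S_i$. Let $P_i$ be the restriction of $Q_i$ to $Z$. Then $P_i\ind\check S_i$ in $\Omega_0$. By Lemma~\ref{lm:Q}, the group $G$ permutes the $P_i$. By the same lemma $Q_i\neq\mathcal K$, so $P_i$ is non-trivial. Lemma~\ref{lm:count}, applied to $Z$, gives $w(P_i)=1$.

Next, $P_i$ depends on $S_i$. Otherwise it would be independent of $S_1\vee\dots\vee S_n$ by Lemma~\ref{lm:M}(iii), and Lemma~\ref{lm:count} would give $w(P_i)=0$. For $j\neq i$ the weakly mixing factors $P_j$ and $S_i$ are independent. As $w(P_i)=1$, it follows that $P_i\ind P_j$. By Lemma~\ref{lm:M}(ii), the factors $P_1,\dots,P_n$ are jointly independent. Lemma~\ref{lm:full} now yields (2).

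Finally, let $f$ be a function on $X$ whose restriction to $Z$ is measurable with respect to $\bigvee_iP_i$. Then $f\mathbf 1_Z$ is $\bigvee_iQ_i$-measurable, and so is the sum of its $H$-translates, which equals $\#G\cdot f$. The converse is clear. Hence $(P_1\times\dots\times P_n)/G=X\cap\bigvee_iQ_i$, and this factor is $T$-invariant.
\end{proof}

\begin{wn}
If a weakly mixing system of order $n$, $1\leq n<\infty$, has no non-trivial proper factor, then one of its powers is the quotient of a product of $n$ weakly mixing \textup{JP($1$)} systems by a finite group which permutes the coordinate factors.
\end{wn}

\begin{uw}
Neither $G$ nor $m$ can be dispensed with. Let $P$ be a weakly mixing system of order one.

The symmetric factor $X$ of $P\times P$ has order two, by Lemma~\ref{lm:ord}(i). A non-trivial factor of $X^{[m]}$ depends on one of the two coordinates by Lemma~\ref{lm:M}(ii), and hence by symmetry on both. Since the coordinates have weight one, two such factors are never independent. So $G$ cannot be trivial.

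Now let $X$ be given by $(y,z)\mapsto(z,Ty)$, so that $X^{[2]}=P\times P$ and $\ord X=2$. A non-trivial factor of a weakly mixing finite extension of $X$ depends on $X$, and so on one of the coordinates. The automorphism exchanges the coordinates, so the factor depends on both. Again two such factors are never independent, and $m$ cannot be $1$.
\end{uw}

\section{JP($n$) property and uniqueness of factorization}
A \emph{splitting of exponent $m$} of a weakly mixing system $X$ of order $n$ is a weakly mixing finite extension $Z$ of $X^{[m]}$ together with $n$ independent non-trivial factors $P_1,\dots,P_n$ of $Z$. We call these factors its \emph{primes}. Splittings exist by Theorem~\ref{tw:main}, and Lemma~\ref{lm:full} applies to each of them. Passing to a power turns a splitting into one of any exponent divisible by $m$. So finitely many splittings can always be given a common exponent.

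\begin{tw}\label{tw:primes}
\begin{enumerate}
\item[(i)] Non-disjointness is an equivalence relation among weakly mixing systems of order one.
\item[(ii)] Let $(Z;P_1,\dots,P_n)$ and $(Z';P'_1,\dots,P'_n)$ be splittings of $X$ of the same exponent $m$. In any ergodic joining of $Z$ and $Z'$ over $X^{[m]}$, dependence is a bijection between the $P_i$ and the $P'_j$. In particular, the two lists of primes agree up to ordering and non-disjointness.
\item[(iii)] Let $X$ and $Y$ have splittings of the same exponent, with primes $P_i$ and $P'_j$. Then $X$ and $Y$ are disjoint if and only if every $P_i$ is disjoint from every $P'_j$.
\end{enumerate}
\end{tw}
\begin{proof}
(i) Glue over $P'$ a non-product ergodic joining of $P$ with $P'$ and one of $P'$ with $P''$. As $w(P')=1$, the factors $P$ and $P''$ cannot be independent.

(ii) The factor $P_i$ depends on $Z$, so by neutrality of finite extensions it depends on $X$, and thus on $Z'$. By Lemma~\ref{lm:full}(ii) it depends on some $P'_j$. This $j$ is unique, since $w(P_i)=1$. The same holds with the roles of $Z$ and $Z'$ exchanged.

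(iii) Weakly mixing systems are disjoint if and only if their $m$-th powers are. Indeed, the average of the $m$ translates of a joining of the powers is a joining of the systems, and the product measure is ergodic for $T^m$. By neutrality and Lemma~\ref{lm:full}(ii), a weakly mixing system is disjoint from $X^{[m]}$ if and only if it is disjoint from every $P_i$. Apply this to $Y^{[m]}$, and then apply the analogous statement for $Y$ to each $P_i$.
\end{proof}

A non-trivial system is \emph{indecomposable} if it is not the Cartesian product of two non-trivial factors.

\begin{tw}\label{tw:ufd}
Let $X$ be weakly mixing of finite order. If $X=A\times B=C\times D$ are two decompositions into independent factors, then
\begin{equation}\label{eq:ref}
A=(A\cap C)\times(A\cap D).
\end{equation}
Consequently, there is exactly one set of independent indecomposable factors which generates $X$, and this set is finite.
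\end{tw}
\begin{proof}
We may assume that $A$ and $B$ are non-trivial. In the weakly mixing system $A\times B^1\times B^2\times\cdots$ each $A\times B^a$ is a copy of $X$, so it decomposes as $C^a\times D^a$.

We claim that $C^1\ind D^2$. Take splittings $Z_A$ and $Z_B$ of a common exponent. By Theorem~\ref{tw:add}, Lemma~\ref{lm:full} applies to $Z_A\times Z_B^1\times Z_B^2$ with the primes of its three coordinates. The primes of $Z_B^2$ are independent of $C^1$, and those of $Z_B^1$ are independent of $D^2$. A prime of $Z_A$ has weight one, so it is independent of $C^1$ or of $D^1$. In the second case it is independent of $D^2$, by symmetry. Lemma~\ref{lm:full}(iii) proves the claim.

Thus $C^a\ind D^b$ for all $a,b$. Applying Lemma~\ref{lm:M}(ii) twice, we see that $C^*=\bigvee_aC^a$ and $D^*=\bigvee_aD^a$ are independent. Take real $c\in L^\infty(C)$ and $d\in L^\infty(D)$, and put $\bar c=E(c|A)$, $\bar d=E(d|A)$. By Lemma~\ref{lm:base}, $\bar c$ is $C^*$-measurable, and by Remark~\ref{uw:compl} it is $A\cap C$-measurable. Likewise $\bar d$ is $A\cap D$-measurable. Furthermore,
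\begin{align*}
\|E(cd|A)-\bar c\bar d\,\|_2^2
&=\int(c^1-\bar c)(d^1-\bar d)(c^2-\bar c)(d^2-\bar d)\\
&=\int(c^1-\bar c)(c^2-\bar c)\cdot\int(d^1-\bar d)(d^2-\bar d)=0.
\end{align*}
The functions $E(cd|A)$ span a dense subspace of $L^2(A)$, so~\eqref{eq:ref} follows.

The system $X$ has at most $\ord X$ independent non-trivial factors, so a decomposition into indecomposables exists and is finite. Let $X=\prod A_i=\prod C_j$ be two such decompositions. By~\eqref{eq:ref}, for all $i,j$ the factor $A_i$ is contained in $C_j$ or in $\bigvee_{l\neq j}C_l$. The second alternative cannot hold for all $j$, since these factors have trivial intersection. So each $A_i$ lies in some $C_j$, and by symmetry $C_j$ lies in some $A_{i'}$. Then $i'=i$ and $A_i=C_j$.
\end{proof}

\begin{wn}
Let $X,Y$ be weakly mixing systems of finite order and let $Y'$ be any system. If $X\times Y\simeq X\times Y'$, or if $Y^{\times k}\simeq (Y')^{\times k}$ for some $k\geq1$, then $Y\simeq Y'$.
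\end{wn}
\begin{proof}
By Theorem~\ref{tw:add}, all the systems involved are weakly mixing of finite order. Count the indecomposable factors of each isomorphism type.
\end{proof}

\section{JP($n$) property and disjointness with weakly mixing systems}\label{se:disj}
In this section only one of the two systems is assumed to have finite order.

\begin{tw}\label{tw:char}
Let $X$ and $Y$ be weakly mixing, with $\ord X<\infty$. In every ergodic joining of $X$ and $Y$ the factor $[X|Y]$ has finite order. In other words, the joining is the relatively independent extension of a joining of $X$ with a factor of $Y$ of finite order.
\end{tw}
\begin{proof}
Let $(Z;P_1,\dots,P_n)$ be a splitting of $X$ of exponent $m$. Take a $T^m$-ergodic component of the given joining and lift it to an ergodic joining of $Z$ with $Y^{[m]}$. Let $F=[Z|Y^{[m]}]$. The given joining is the average of the translates of the chosen component, so
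$$
[X|Y]\subset F\vee T^{-1}F\vee\dots\vee T^{-(m-1)}F.
$$
By Theorem~\ref{tw:add} and Lemma~\ref{lm:ord}(ii), it is enough to show that $F$ has finite order. From now on the automorphism is $T^m$. We have $F=[Z|F]$, so $F$ has (M) by Lemmas~\ref{lm:base} and~\ref{lm:M}. It remains to bound $w(F)$.

Let $V=Z\vee F$. For $1\leq i\leq n$, let $E_i\subset V\times_FV$ be the invariant set of those points in whose ergodic component the two copies of $P_i$ are dependent. The conditional measure of $\{v'\colon(v,v')\in E_i\}$ is an invariant function of $v$. Hence it is a constant $\theta_i\in[0,1]$. We will show that
\begin{equation}\label{eq:bound}
w(F)\leq\sum_{i\colon\theta_i>0}\frac1{\theta_i}.
\end{equation}

Let $S_1,\dots,S_k\subset\Omega$ be a test family for $F$. Form the relative product over $F$ of $\Omega$ and of copies $V^1,V^2,\dots$ of $V$, and let $\rho$ be a random ergodic component of it. Almost surely, each $S_l$ depends on $F\subset\bigvee_aZ^a$ under $\rho$. So it depends on some $Z^a$, and by Lemma~\ref{lm:full}(ii) on some $P_i^a$. We fix $i$ and count the indices $l$ which occur in this way.

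Write $a\sim b$ if $P_i^a$ depends on $P_i^b$ under $\rho$. Since $P_i$ is weakly mixing of weight one, this is an equivalence relation. For the same reason each $P_i^a$ depends on at most one $S_l$, and equivalent copies depend on the same $S_l$, if on any.

Suppose that $\theta_i>0$. By the law of large numbers, almost surely every equivalence class has density $\theta_i$ in $\mathbb N$. So there are at most $1/\theta_i$ classes, and they account for at most $1/\theta_i$ indices $l$.

Suppose that $\theta_i=0$. Then almost surely the factors $P_i^a$ are pairwise independent under $\rho$. Take $p\in L^\infty(P_i)$ with zero mean and $s\in L^\infty(S_l)$. By Bessel's inequality, $c_a=\int p^as\,d\rho$ tends to $0$ almost surely. By symmetry the random variables $c_a$ are identically distributed, so they all vanish almost surely. Letting $p$ and $s$ run through countable $L^2$-dense families, we see that no copy of $P_i$ depends on any $S_l$.

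Summing over $i$ gives~\eqref{eq:bound}.
\end{proof}

For a weakly mixing system $Y$, let $\mathcal J(Y)$ be the factor generated by all its factors of finite order.

\begin{wn}\label{wn:dich}
Let $Y$ be weakly mixing. Every joining of $Y$ with a weakly mixing \textup{JP($n$)} system is the relatively independent extension of a joining with $\mathcal J(Y)$. Hence $Y$ is disjoint from all weakly mixing \textup{JP($n$)} systems, $n\geq1$, if and only if it has no non-trivial factor of finite order.
\end{wn}
\begin{proof}
Apply Theorem~\ref{tw:char} to the ergodic components of the joining and integrate.
\end{proof}

A system generated by an ergodic infinitely divisible process is, for every $k$, a factor of the symmetric factor $\mathcal F_k(S)$ of $S^{\times k}$ for some weakly mixing $S$ (see~\cite{LPR}). The disjointness criterion of~\cite[Section 6]{KP} requires each function to be within $o(k^{-n/2})$ of $L^2(\mathcal F_k(S))$. For weakly mixing JP($n$) systems, a non-vanishing correlation with this space is already enough.

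\begin{wn}
Suppose that for every non-zero $g\in L^2_0(Y)$ there is $\delta>0$ with the following property: for arbitrarily large $k$, the system $Y$ is a factor of $S^{\times k}$ for some weakly mixing $S$, and $\|E(g|\mathcal F_k(S))\|_2\geq\delta$. Then $Y$ is disjoint from all weakly mixing \textup{JP($n$)} systems, $n\geq1$.
\end{wn}
\begin{proof}
Let $F$ be a factor of $Y$ of order $n<\infty$ and let $g\in L^2_0(F)$. If $Y\subset S^{\times k}$, then by JP($n$) and Remark~\ref{uw:compl} the function $g$ depends only on a set $I$ of at most $n$ coordinates. So $g$ is orthogonal to its image under any permutation $\pi$ of coordinates with $\pi(I)\cap I=\emptyset$. The proportion of the remaining permutations is at most $n^2/k$. Averaging over all permutations gives
$$
\|E(g|\mathcal F_k(S))\|_2^2\leq\frac{n^2}{k}\,\|g\|_2^2.
$$
The assumption forces $g=0$. So $F$ is trivial, and Corollary~\ref{wn:dich} applies.
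\end{proof}

\end{document}
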